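# Exact error asymptotics in the fast transport limit for stochastic RDEs with boundary noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerrai and Freidlin showed that a reaction-diffusion equation with interior and boundary noise reduces to a scalar stochastic differential equation when the diffusion rate $1/\varepsilon$ tends to infinity. We prove that the maximal error over a time interval is of order $\sqrt{\varepsilon\log(1/\varepsilon)}$. For coefficients continuous in time, we compute its exact random leading constant. We use a condition on the covariances which is necessary and sufficient for the reduction to hold for all admissible coefficients. We also find the fluctuations for multiplicative noise. They involve a new Brownian motion and retain a contribution from the initial layer.

## 1. Introduction

A chemical reactor is treated as well stirred when transport is much faster than reaction. The concentration field is then replaced by a single number. If the reaction rates and the flux through the wall are random, the noise keeps creating spatial inhomogeneities while transport erases them. The accuracy of the well-stirred model depends on the largest inhomogeneity produced during the observation time.

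We determine this quantity for the equation

$$
\begin{cases}
\partial_tu_\varepsilon=\varepsilon^{-1}\mathcal Au_\varepsilon+f(t,x,u_\varepsilon)+g(t,x,u_\varepsilon)\,\partial_tw^Q,&x\in D,\\
\varepsilon^{-1}\partial_\nu u_\varepsilon=\sigma(t,x)\,\partial_tw^B,&x\in\partial D,\\
u_\varepsilon(0)=u_0\in L^2(D).
\end{cases}\tag{1.1}
$$

Here $D\subset\mathbb R^d$ is a smooth bounded domain, $\mathcal A$ is a uniformly elliptic operator with conormal derivative $\partial_\nu$, and $f,g$ are Lipschitz in the last variable. The noises are obtained by applying bounded operators $Q$ and $B$ to independent cylindrical Wiener processes in $L^2(D)$ and $L^2(\partial D)$. For earlier work on boundary noise, see Da Prato and Zabczyk [8] and Sowers [16].

The limit $\varepsilon\to0$ was studied by Cerrai and Freidlin [3]. They assumed a spectral gap with respect to the invariant measure $\mu$ of the reflected diffusion. For $d\ge2$, they also required the eigenpairs $(\lambda_k,e_k)$ of $Q$ and the eigenvalues $\theta_k$ of $B$ to satisfy

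$$
\sum_k\lambda_k^\rho|e_k|_\infty^2+\sum_k\theta_k^\beta<\infty\quad\text{for some }\rho<\frac{2d}{d-2},\quad\beta<\frac{2d}{d-1}.\tag{1.2}
$$

Their main result [3, Theorem 4.1] compares $u_\varepsilon$ with the solution $v$ of the scalar equation with $\mu$-averaged coefficients. For $0<\delta<T$ and every $\theta<1$, it gives

$$
\mathbb E\sup_{t\in[\delta,T]}|u_\varepsilon(t)-v(t)|_{L^2(\mu)}^p=O(\varepsilon+\varepsilon^{p\theta/2}).\tag{1.3}
$$

For additive noise, they also found the limit law of $(u_\varepsilon(t)-v(t))/\sqrt\varepsilon$ at a fixed time [3, Theorem 5.1].

Mohammed and Blömker [14] later treated systems with polynomial reactions and additive boundary noise. In our scaling, they obtained errors of order $\varepsilon^{1/2-\kappa}$ with high probability. Such reactions are not considered here. Cerrai and Paskal [4] proved large deviation results under (1.2). We know of no earlier determination of the exact order in (1.3).

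Our main result, Theorem 4.1, replaces the right side of (1.3) by $O((\varepsilon\log(1/\varepsilon))^{p/2})$. It also gives a matching lower bound, unless the forcing is spatially constant along $v$. If $g$ and $\sigma$ are continuous in time, we prove that

$$
\frac{\sup_{t\in[\delta,T]}|u_\varepsilon(t)-v(t)|_{L^2(\mu)}}{\sqrt{2\varepsilon\log(1/\varepsilon)}}\longrightarrow\max_{t\in[\delta,T]}\|C_t\|_{\rm op}^{1/2}\quad\text{in every }L^p(\Omega).\tag{1.4}
$$

Here $C_t$ is the stationary covariance of the fast modes, with the coefficients frozen at $(t,v(t))$.

In place of (1.2) we use a weaker condition, Hypothesis 2, on the action of $Q$ and $B$ on small cubes. This condition is optimal. Whenever it fails, there are admissible coefficients for which (1.1) has no continuous $L^2(D)$-valued solution for any rational $\varepsilon\in(0,1]$ (Theorem 3.5). The spectral gap need not be assumed, since it holds automatically.

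In the last section we remove the restriction to additive noise from the fluctuation theorem. The limit acquires a spatially constant component, which solves a linear equation driven in part by an independent Brownian motion.

The main tool is a maximal inequality, Lemma 3.3. For Hilbert–Schmidt integrands, bounds with the factor $\sqrt{\log}$ are due to Cox and van Winden [5]. Our integrands are not Hilbert–Schmidt, and Hypothesis 2 does not provide the extra regularity needed for the factorization method of [3]. We use the conditional independence of different time scales instead. The monotone envelope in Hypothesis 2 has a precedent in the continuity criteria of Iscoe et al. [11] and Fernique [9] for diagonal Gaussian processes.

## 2. Notation and hypotheses

Let $D$ be bounded, open and connected, with $C^\infty$ boundary. Let $\mathcal A=\operatorname{div}(a\nabla)+b\cdot\nabla$, with coefficients in $C^\infty(\bar D)$ and $a$ symmetric and uniformly elliptic. Put $H=L^2(D)$ and $Z=L^2(\partial D)$, and let $A$ be the realization of $\mathcal A$ in $H$ with zero conormal derivative. We fix $T>0$. Constants $c$ never depend on $\varepsilon$.

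We use the following classical facts [7, 12]. The semigroup $e^{tA}$ is strongly continuous and analytic, and $e^{tA}1=1$. Its kernel $k_t(x,y)$ is continuous and strictly positive on $(0,\infty)\times\bar D\times\bar D$, and

$$
k_t(x,y)\le c\,t^{-d/2}e^{-|x-y|^2/(ct)},\qquad0<t\le1.\tag{2.1}
$$

Since $\min k_1>0$, Doeblin's theorem gives a unique invariant probability measure $\mu$, with uniform exponential convergence in total variation. Its density

$$
m(y)=\int_Dk_t(x,y)\,\mu(dx),\qquad t>0,\ y\in\bar D,\tag{2.2}
$$

is continuous and strictly positive. Thus $H_\mu=L^2(D,\mu)$ equals $H$, with an equivalent norm.

Unlabelled norms and scalar products of functions are those of $H_\mu$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. We write $\langle h,\mu\rangle=\int h\,d\mu$ and $\Pi h=h-\langle h,\mu\rangle$. Jensen's inequality, the boundedness of $e^A:H\to L^\infty(D)$ and analyticity give, for some $\gamma>0$ and all $t>0$,

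$$
|e^{tA}h|\le|h|,\qquad|e^{tA}\Pi h|\le ce^{-\gamma t}|h|,\qquad|Ae^{tA}h|\le ct^{-1}|h|.\tag{2.3}
$$

**Hypothesis 1.** The functions $f,g,\sigma$ are measurable. The functions $f,g$ are Lipschitz in the third variable, uniformly on $[0,T]\times D$, and

$$
\sup_{t\le T}\big(|f(t,\cdot,0)|_H+|g(t,\cdot,0)|_H+|\sigma(t,\cdot)|_{L^\infty(\partial D)}\big)<\infty.
$$

This is the class of coefficients in [3], where the bounds at zero are used implicitly.

Let $W=(W_1,W_2)$ be a cylindrical Wiener process in $U=H\times Z$, relative to a filtration $(\mathcal F_t)$ satisfying the usual conditions. We set $w^Q=QW_1$ and $w^B=BW_2$, where $Q$ and $B$ are bounded, symmetric and nonnegative.

For $j\ge0$, let $\mathcal D_j$ be the set of half-open dyadic cubes of side $2^{-j}$ meeting $\bar D$. Define

$$
q_j=2^{j(d-2)}\max_{I\in\mathcal D_j}\sup\{|Qh|_H^2:\ |h|_H\le1,\ h=0\text{ outside }I\},
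$$

$$
q_j^\partial=2^{j(d-2)}\sum_{I\in\mathcal D_j}B_I,\qquad B_I=\sup\{|B\varphi|_Z^2:\ |\varphi|\le\mathbf 1_{I\cap\partial D}\text{ pointwise}\}.
$$

**Hypothesis 2.** $\displaystyle\sum_{j\ge0}\sup_{i\ge j}q_i<\infty$ and $\displaystyle\sum_{j\ge0}q_j^\partial<\infty$.

**Remark 2.1.**

1. If $d=1$, both sequences are $O(2^{-j})$, so there is no restriction.

2. Let $d\ge2$ and assume (1.2). We may take $\rho,\beta\ge2$. For a unit vector $h\in H$ supported in $I$, Jensen's inequality gives
$$|Qh|_H^\rho\le\sum_k\lambda_k^\rho\langle h,e_k\rangle_H^2\le|I|\sum_k\lambda_k^\rho|e_k|_\infty^2.$$
Hence $q_j\le c2^{j(d-2-2d/\rho)}$, which decays geometrically.

3. At most $c2^{j(d-1)}$ cubes meet $\partial D$. Competitors for different $B_I$ are orthogonal and have squared norms at most $c2^{-j(d-1)}$. With the $\theta_k$ in decreasing order, Ky Fan's and Hölder's inequalities give
$$q_j^\partial\le c2^{-j}\sum_{k\le c2^{j(d-1)}}\theta_k^2\le c2^{j(d-2-2(d-1)/\beta)}.$$
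So (1.2) implies Hypothesis 2, and the range of $\beta$ extends to $\beta<2(d-1)/(d-2)$. In the plane, every finite $\beta$ is allowed, instead of $\beta<4$.

4. Geometric decay is not needed. Suppose $d=2$ and $Q^2$ has a kernel bounded in absolute value by $\Upsilon(x-y)$, with $\Upsilon$ locally integrable. Then $q_j\le\int_{|z|\le2^{1-j}}\Upsilon$. So Dalang's condition [6], $\int_{|z|<1}\Upsilon(z)\log(1/|z|)\,dz<\infty$, suffices for $Q$.

We treat the two noises together. Let $E=H\times L^\infty(\partial D)$, with the sum norm. For $\eta=(h,\varphi)\in E$ and $t>0$, define $\Gamma_t\eta:U\to H_\mu$ by

$$
[\Gamma_t\eta](\phi,z)(x)=\int_Dk_t(x,y)h(y)Q\phi(y)\,dy+\int_{\partial D}k_t(x,y)\varphi(y)Bz(y)\,dS(y).
$$

Put $\Lambda_t\eta=\Pi\Gamma_t\eta$. Then $\Gamma_{t+s}\eta=e^{sA}\Gamma_t\eta$, and likewise for $\Lambda$. Set

$$
F(t,h)=f(t,\cdot,h(\cdot)),\qquad G(t,h)=\big(g(t,\cdot,h(\cdot)),\sigma(t,\cdot)\big)\in E.
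$$

A *mild solution* of (1.1) is an adapted process in $L^p(\Omega;C([0,T];H))$ satisfying

$$
u_\varepsilon(t)=e^{tA/\varepsilon}u_0+\int_0^te^{(t-s)A/\varepsilon}F(s,u_\varepsilon(s))\,ds+\int_0^t\Gamma_{(t-s)/\varepsilon}G(s,u_\varepsilon(s))\,dW(s).\tag{2.4}
$$

This agrees with the definition in [3]. Indeed, by Green's formula, the Neumann map used there satisfies $(\delta_0-A)e^{tA}N_{\delta_0}z=\int_{\partial D}k_t(\cdot,y)z(y)\,dS(y)$.

Finally, we record an elementary comparison. Suppose $\xi_k=\xi_k'+\xi_k''$ for $k\le M$, where $\xi_k''$ is centered Gaussian, has variance at least $s^2$, and is independent of $(\xi_1,\dots,\xi_{k-1},\xi_k')$. Among intervals of a given length, the centered one has the largest Gaussian measure. So successive conditioning gives

$$
\mathbb P\Big(\max_k|\xi_k|\le y\Big)\le\mathbb P(s|N|\le y)^M,\qquad N\sim\mathcal N(0,1).\tag{2.5}
$$

In particular, $\mathbb E\max_k\xi_k^2\ge cs^2\log M$. Also, the right side of (2.5) tends to zero as $M\to\infty$ if $y=s'\sqrt{2\log M}$ with $s'<s$.

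## 3. A priori bounds and the optimal condition on the noise

Define

$$
K(t)=\sup_{|\eta|_E\le1}\|\Lambda_t\eta\|_{\rm HS}^2,\qquad K_0(t)=\sup_{|\eta|_E\le1}\|\Lambda_t\eta\|_{\rm op}^2.
$$

By (2.3), both functions are nonincreasing, and $K_0(t)\le K(t)\le ce^{-2\gamma t}$ for $t\ge1$.

**Lemma 3.1.** *Under Hypothesis 2,*

$$
\int_0^\infty K(t)\,dt<\infty,\qquad\sum_{j\ge0}\sup_{t\le2^{-j}}tK_0(t)<\infty.
$$

*Proof.* Let $4^{-j-1}<t\le4^{-j}$ and $|(h,\varphi)|_E\le1$. For $I\in\mathcal D_j$, put $w_I(x)=\exp(-4^j\operatorname{dist}(x,I)^2/c)$. By (2.1), $k_t(x,y)\le c2^{jd}w_I(x)$ for $y\in I\cap\bar D$. Moreover, $\sum_Iw_I\le c$ and $\int w_I\,d\mu\le c2^{-jd}$. Splitting over the cubes and using Cauchy–Schwarz, we get

$$
|Q[k_t(x,\cdot)h]|_H^2+|B[k_t(x,\cdot)\varphi]|_Z^2\le c4^{jd}\sum_Iw_I(x)\big(2^{-j(d-2)}q_j|h\mathbf 1_I|_H^2+B_I\big).
$$

The $\mu$-integral of the left side is $\|\Gamma_t(h,\varphi)\|_{\rm HS}^2$. Hence $tK(t)\le c(q_j+q_j^\partial)$, and the interior part alone contributes at most $cq_j$.

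Since $\int_{\partial D}k_t(x,y)\,dS(y)\le ct^{-1/2}$, Schur's test and (2.2) give $\|\Gamma_t(0,\varphi)\|_{\rm op}^2\le ct^{-1/2}$. Thus $tK_0(t)\le c(q_j+2^{-j})$. Both claims follow. ∎

**Lemma 3.2.** *Let $M=\int_{s_0}^{s_1}\Phi\,dW$, where $\int\|\Phi\|_{\rm HS}^2\le\alpha$ and $\int\|\Phi\|_{\rm op}^2\le\beta$ almost surely, for constants $\alpha,\beta>0$. Then $\chi=(|M|^2-2\alpha)_+/(4\beta)$ satisfies $\mathbb E[e^\chi\mid\mathcal F_{s_0}]\le2$.*

*Proof.* Let $M(s)$ be the integral up to time $s$, and put $l(s)=(2\beta+2\int_{s_0}^s\|\Phi\|_{\rm op}^2)^{-1}$. Then $l'=-2l^2\|\Phi\|_{\rm op}^2$. By Itô's formula,

$$
\exp\Big(l(s)|M(s)|^2-\int_{s_0}^sl\,\|\Phi\|_{\rm HS}^2\Big)
$$

has relative drift $l'|M|^2+2l^2|\Phi^*M|_U^2\le0$, so it is a supermartingale. Now use $1/(4\beta)\le l\le1/(2\beta)$ and $e^{x_+}\le1+e^x$. ∎

An *integrand* is a progressively measurable $U$-valued process $\eta$ which takes its values in $E$. Put $\eta^*=\operatorname{ess\,sup}_{s\le T}|\eta(s)|_E$ and

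$$
Y_\varepsilon[\eta](t)=\varepsilon^{-1/2}\int_0^t\Lambda_{(t-s)/\varepsilon}\eta(s)\,dW(s).
$$

The Burkholder–Davis–Gundy (BDG) inequality and Lemma 3.1 give

$$
\sup_{t\le T}\|Y_\varepsilon[\eta](t)\|_p\le c_p\|\eta^*\|_p.\tag{3.1}
$$

**Lemma 3.3.** *Assume Hypothesis 2. If $p\ge1$ and $\eta^*\in L^p(\Omega)$, then $Y_\varepsilon[\eta]$ has a continuous version in $H_\mu$, and*

$$
\Big\|\sup_{t\le T}|Y_\varepsilon[\eta](t)|\Big\|_p\le c_p\,\varpi(T/\varepsilon)\,\|\eta^*\|_p.\tag{3.2}
$$

*Here $c_p$ and $\varpi$ do not depend on $T$. The function $\varpi$ is nondecreasing, $\varpi(0+)=0$, and $\varpi(L)\le c\sqrt{\log(e+L)}$.*

*Proof.* By Brownian scaling, we take $\varepsilon=1$ and work on $[0,L]$. Write $Y=Y_1[\eta]$. Until Step 4, assume $\eta^*\le1$.

*Step 1: a joint bound for all scales at a fixed time.* Since the semigroup is contractive, the formulas

$$
|x|_0^2=|e^Ax|^2,\qquad|x|_j^2=|e^{2^{-j}A}x|^2-|e^{2^{1-j}A}x|^2\quad(j\ge1)
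$$

define nonnegative quadratic forms, and $\sum_j|x|_j^2=|x|^2$. Write $|x|_j=|P_jx|$ with $P_j$ bounded and linear.

For $j\ge1$, we have $|x|_j^2=-2\int_{2^{-j}}^{2^{1-j}}\langle Ae^{sA}x,e^{sA}x\rangle\,ds$. With $r'=(r+2^{-j})/2$, (2.3) therefore gives

$$
|[\Lambda_r\eta]\phi|_j^2\le\frac{c2^{-j}}{r'}\,|[\Lambda_{r'}\eta]\phi|^2,\qquad\phi\in U.\tag{3.3}
$$

For $i\in\mathbb Z$, put $\kappa_i=2^{-i}K(2^{-i-2})$ and $\kappa_i^0=2^{-i}K_0(2^{-i-2})$. For $j\ge0$, put

$$
\alpha_j=2^{-j/2}+\sum_{i\le j}2^{-(j-i)/2}\kappa_i,\qquad\beta_j=2^{-j/2}+\sup_{i\in\mathbb Z}2^{-(j-i)_+/2}\kappa_i^0.
$$

The sequence $\beta_j$ is decreasing, and $\beta_j\le\alpha_j+\sup_{i\ge j}\kappa_i^0$. By Lemma 3.1, both sequences are summable.

Fix $t$. Let $J_i=\{s\ge0:2^{-i-1}<t-s\le2^{-i}\}$, and let $\Delta_i$ be the part of the integral $Y(t)$ over $J_i$. If $r=t-s$ with $s\in J_i$, then $r'\ge2^{-(i\wedge j)-2}$. So (3.3) yields

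$$
\int_{J_i}\|P_j\Lambda_{t-s}\eta(s)\|_{\rm HS}^2\,ds\le c2^{-|i-j|}\kappa_{i\wedge j}\le c2^{-|i-j|/2}\alpha_j.
$$

The same computation with operator norms gives $c2^{-|i-j|/2}\beta_j$. Both final bounds also hold for $j=0$, because $2^{-i}K(1+2^{-i-1})\le c2^{-|i|}$.

By Lemma 3.2,

$$
|\Delta_i|_j^2\le c2^{-|i-j|/2}(\alpha_j+\beta_j\chi_{i,j}).
$$

Here $\chi_{i,j}\ge0$ is measurable at the right end of $J_i$, and $e^{\chi_{i,j}}$ has conditional mean at most $2$ given the past at the left end. Cauchy–Schwarz now gives

$$
|Y(t)|_j^2\le c_1\Big(\alpha_j+\beta_j\sum_{l\in\mathbb Z}w_l\chi_{j+l,j}\Big),
$$

with probability weights $w_l$ proportional to $2^{-|l|/4}$. Define

$$
N_n(t)^2=\sum_{j=0}^n\frac{\big(|Y(t)|_j-\sqrt{c_1\alpha_j}\big)_+^2}{c_1\beta_j}.
$$

Then $N_n(t)^2\le\sum_lw_l\sum_{j\le n}\chi_{j+l,j}$. For fixed $l$, the intervals $J_{j+l}$ are disjoint. Jensen's inequality and successive conditioning give

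$$
\mathbb E\exp\big(N_n(t)^2\big)\le2^{n+1}.\tag{3.4}
$$

*Step 2: the supremum in time.* The process $Y^n=e^{2^{-n}A}Y$ has a continuous version. By the stochastic Fubini theorem, it satisfies

$$
dY^n=AY^n\,dt+\Lambda_{2^{-n}}\eta\,dW.\tag{3.5}
$$

We have $\|AY^n(t)\|_4\le c2^n$ by (2.3) and (3.1), and $K(2^{-n})\le c2^n$. Hence the oscillation of $Y^n$ on an interval of length $h\le1$ has $L^4$-norm at most $c2^n\sqrt h$.

For $j\le n$, the quantities $|Y(t)|_j$ are seminorms of $Y^n(t)$, whose squares add up to $|Y^n(t)|^2$. We use this to define them for all $t$ simultaneously. Then $N_n(t)$ is a Lipschitz function of $Y^n(t)$, with constant $(c_1\beta_n)^{-1/2}\le c2^{n/4}$.

Divide $[0,L]$ into $M=\lceil2^{5n}(1+L)^2\rceil$ equal intervals. The largest oscillation of $N_n$ on these intervals has fourth moment at most $c2^{5n}L^2/M\le c$. By (3.4) and Jensen's inequality, the maximum of $N_n^2$ over their left endpoints has mean at most $\log(2^{n+1}M)$. Therefore

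$$
\mathbb E\sup_{t\le L}N_n(t)^2\le c\big(n+\log(e+L)\big).\tag{3.6}
$$

*Step 3: summation over the scales.* Since $\beta_j\downarrow0$, summation by parts gives

$$
\sum_{j\ge n}|Y(t)|_j^2\le2c_1\sum_{j\ge n}\big(\alpha_j+(\beta_j-\beta_{j+1})N_j(t)^2\big).
$$

Moreover, $\sum_j(j+1)(\beta_j-\beta_{j+1})=\sum_j\beta_j<\infty$. By (3.6), there are constants $\delta_n\downarrow0$ such that

$$
\mathbb E\sup_{t\le L}\sum_{j\ge n}|Y(t)|_j^2\le\delta_n\log(e+L).\tag{3.7}
$$

Thus, almost surely, the continuous functions $|Y^n(t)|^2$ converge uniformly. For each $t$, any weak cluster point $y$ of $(Y^n(t))_n$ satisfies $e^{2^{-n}A}y=Y^n(t)$ for all $n$. So $Y^n(t)\to y$ strongly, and these limits form a version of $Y$.

This version is bounded, and it is continuous when tested against the dense set of vectors $e^{2^{-n}A^*}h$. So it is weakly continuous. Its norm is continuous too, so it is strongly continuous.

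By (3.5) and (3.7), $\mathbb E\sup_{t\le L}|Y(t)|^2$ is bounded by $\delta_0\log(e+L)$. It is also bounded by $c4^n(L+L^2)+\delta_{n+1}\log(e+L)$ for every $n$. Let $\varpi(L)^2$ be the infimum of these bounds. This function has the stated properties.

*Step 4: general integrands.* We use Burkholder's good-$\lambda$ method [2], as in [5]. By (3.5) and uniqueness for $y'=Ay$, a convolution evolves by the semigroup on any random interval where its integrand vanishes. Truncating $\eta$ therefore gives a continuous version whenever $\eta^*<\infty$.

Let $Y^*=\sup_{t\le L}|Y(t)|$ and $\tau=\inf\{t:|Y(t)|>x\}$. For $\theta>0$, put

$$\eta'(s)=\eta(s)\mathbf 1_{\{s>\tau,\ |\eta(s)|_E\le\theta x\}}.$$

On $\{\eta^*\le\theta x\}$, we have $Y(t)=e^{(t-\tau)A}Y(\tau)+Y_1[\eta'](t)$ for $t\ge\tau$. Applying Step 3 conditionally on $\{\tau<L\}$, we obtain

$$
\mathbb P(Y^*>2x,\ \eta^*\le\theta x)\le\theta^2\varpi(L)^2\,\mathbb P(Y^*>x).
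$$

Choose $\theta$ so that $\theta^2\varpi(L)^2=2^{-p-1}$. Integration against $px^{p-1}dx$ on $[0,R]$ gives $\mathbb E(Y^*\wedge R)^p\le2^{p+1}\theta^{-p}\mathbb E(\eta^*)^p$. Letting $R\to\infty$ proves (3.2). ∎

**Theorem 3.4.** *Under Hypotheses 1 and 2, for every $p\ge1$ and $\varepsilon\in(0,1]$, equation (1.1) has a unique mild solution, and*

$$
\Big\|\sup_{t\le T}|u_\varepsilon(t)|\Big\|_p\le c_{T,p}(1+|u_0|).\tag{3.8}
$$

*Proof.* By (2.2), the stochastic term in (2.4), evaluated at a process $u$, equals

$$
\int_0^t\langle\hat G(s,u(s)),dW(s)\rangle_U+\sqrt\varepsilon\,Y_\varepsilon[G(\cdot,u)](t),
$$

where

$$
\hat G(t,h)=\big(Q[m\,g(t,\cdot,h)],\ B[m\,\sigma(t,\cdot)]\big)\in U.
$$

On adapted processes in $L^p(\Omega;C([0,T_0];H))$, the right side of (2.4) thus has Lipschitz constant at most

$$c_p\big(T_0+\sqrt{T_0}+\sqrt\varepsilon\,\varpi(T_0/\varepsilon)\big).$$

This tends to zero with $T_0$, uniformly in $\varepsilon$. Indeed, use the logarithmic bound on $\varpi$ when $\varepsilon\le\sqrt{T_0}$, and $\varpi(0+)=0$ otherwise. The contraction principle applies on successive intervals whose length does not depend on $\varepsilon$. This gives the solution and (3.8). ∎

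The converse shows that no weaker condition on $Q$ and $B$ can support an averaging theorem in $L^p(\Omega;C)$ for all coefficients in Hypothesis 1. A particular coefficient, for instance a bounded $g$, may tolerate rougher noise.

**Theorem 3.5.** *Suppose Hypothesis 2 fails, and let $f=0$ and $u_0=0$. There is $(g,\sigma)\in C([0,1];E)$, independent of the unknown, such that (1.1) has no mild solution in $L^2(\Omega;C([0,1];H))$ for any rational $\varepsilon\in(0,1]$.*

Such a solution would be Gaussian, so the moment requirement would follow from path continuity.

*Proof.* *Step 1: reduction to an inequality.* Fix $\varepsilon$. The linear map from $\eta=(g,\sigma)\in C([0,1];E)$ to the solution, defined where the solution exists, is closed. Indeed, for each $r>0$, the variable $e^{rA}u_\varepsilon(t)=\int_0^t\Gamma_{r+(t-s)/\varepsilon}\eta(s)\,dW(s)$ depends continuously on $\eta$, and one can let $r\downarrow0$ by monotone convergence in the Itô isometry.

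By the open mapping theorem, either the domain of this map is meagre, or the map is everywhere defined and bounded. By Baire's theorem, it suffices to show that boundedness for one $\varepsilon$ implies Hypothesis 2.

Rescaling $[0,\varepsilon]$, we may take $\varepsilon=1$. Write $u[\eta](t)=\int_0^t\Gamma_{t-s}\eta(s)\,dW(s)$. For every finite set $\mathcal T\subset[0,1]$, we then have

$$\mathbb E\max_{t\in\mathcal T}|u[\eta](t)|^2\le c\sup_s|\eta(s)|_E^2,$$

with $c$ independent of $\mathcal T$. Using increasing continuous cutoffs in time, this extends to bounded piecewise continuous $\eta$. Averaging over independent signs gives

$$
\mathbb E\max_{t\in\mathcal T}\sum_n|u[\eta_n](t)|^2\le c,\tag{3.9}
$$

for any finite family such that $|\sum_n\pm\eta_n(s)|_E\le1$ for all $s$ and all signs.

*Step 2: localization.* Let $m_0=\frac12\min m$. For $I\in\mathcal D_j$ with $j\ge1$, put $I^*=\{x\in D:\operatorname{dist}(x,I)\le R2^{-j}\}$. By (2.1) and (2.2), a sufficiently large fixed $R$ ensures

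$$
\pi_t(y):=\int_{I^*}k_t(x,y)\,\mu(dx)\ge m_0,\qquad y\in I\cap\bar D,\quad0<t\le2\cdot4^{-j}.
$$

For $\eta=(h,\varphi)$ supported in $I$, set $\eta^t=m_0\eta/\pi_t$, which is dominated pointwise by $\eta$. With the unit vector $e_I=\mu(I^*)^{-1/2}\mathbf 1_{I^*}$, we have

$$
|(\Gamma_t\eta^t)^*e_I|_U^2=\frac{m_0^2}{\mu(I^*)}\big(|Qh|_H^2+|B\varphi|_Z^2\big)\ge c2^{jd}\big(|Qh|_H^2+|B\varphi|_Z^2\big).\tag{3.10}
$$

*Step 3: the boundary noise.* For $1\le j\le N$ and $I\in\mathcal D_j$, choose a competitor $\varphi_I$ with $|B\varphi_I|_Z^2\ge B_I/2$. Let $\eta_I(s)=(0,\varphi_I)^{1-s}$ when $4^{-j-1}<1-s\le4^{-j}$, and zero otherwise. These functions have disjoint space-time supports. So (3.9) with $\mathcal T=\{1\}$, the Itô isometry and (3.10) give $\sum_{j=1}^Nq_j^\partial\le c$.

*Step 4: the interior noise.* Fix $0=j_0<j_1<\dots<j_N$ and put $l_n=4^{-j_n}$. Choose $I_n\in\mathcal D_{j_n}$ and $h_n$ supported in $I_n$, with $|h_n|_H\le1$ and $2^{j_n(d-2)}|Qh_n|_H^2\ge q_{j_n}/2$.

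We build a Cantor-type family of time intervals. Generation $0$ consists of $[0,1]$. Divide each interval of generation $n-1$ into $M_n=l_{n-1}/(2l_n)$ blocks $[a,a+2l_n]$. On the first half of each block, set

$$\eta_n(s)=(h_n,0)^{a+2l_n-s},$$

and let $\eta_n=0$ elsewhere. The closed second halves form generation $n$. The $\eta_n$ have disjoint time supports, so (3.9) applies and the processes $u_n=u[\eta_n]$ are independent.

Now select nested random intervals. Inside the selected interval of generation $n-1$, choose the interval of generation $n$ whose right endpoint $t_n$ maximizes $|\langle u_n(t_n),e_{I_n}\rangle|$.

The parent interval is independent of $u_n$. By (3.10), each block contributes to the scalar product at its right endpoint a Gaussian variable of variance at least $cq_{j_n}$, independent of the past of the block. So (2.5) gives

$$
\mathbb E|u_n(t_n)|^2\ge cq_{j_n}\log M_n\ge c(j_n-j_{n-1})q_{j_n}.
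$$

The time $t_N$ lies in every selected interval, and $\eta_n$ vanishes on $(t_N,t_n)$. By contractivity, $|u_n(t_N)|\ge|u_n(t_n)|$. Thus (3.9) implies

$$\sum_{n=1}^N(j_n-j_{n-1})q_{j_n}\le c.$$

Given $J$, let $j_n$ maximize $q_j$ over $j_{n-1}<j\le J$, continuing until $j_N=J$. The last sum is then $\sum_{j=1}^J\max_{j\le i\le J}q_i$. Letting $J\to\infty$ completes the proof. ∎

## 4. The sharp averaging result

Put $\hat F(t,h)=\langle F(t,h),\mu\rangle$, and identify real numbers with constant functions. The averaged equation of [3] is

$$
dv=\hat F(t,v)\,dt+\langle\hat G(t,v),dW\rangle_U,\qquad v(0)=\langle u_0,\mu\rangle.\tag{4.1}
$$

Its coefficients are Lipschitz, so it has a unique solution, and $\sup_{t\le T}|v(t)|$ has all moments.

For $\eta\in E$, define a trace class operator on $H_\mu$ and its largest standard deviation by

$$
C(\eta)=\int_0^\infty(\Lambda_r\eta)(\Lambda_r\eta)^*\,dr,\qquad\Sigma(\eta)=\|C(\eta)\|_{\rm op}^{1/2}.
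$$

Since $\Sigma(\eta)^2=\sup_{|e|=1}\int_0^\infty|(\Lambda_r\eta)^*e|_U^2\,dr$, the function $\Sigma$ is a seminorm, and $\Sigma(\eta)\le c|\eta|_E$. The operator in (1.4) is $C_t=C(G(t,v(t)))$.

The next hypothesis is needed for the exact constant, but not for the order of the error.

**Hypothesis 3.** For every $\xi\in\mathbb R$, the map $t\mapsto G(t,\xi)$ is continuous in $E$.

Approximation by simple functions then shows that $G$ is continuous on $[0,T]\times H$.

**Theorem 4.1.** *Assume Hypotheses 1 and 2. Let $p\ge1$, and let $\ell_\varepsilon(t)=e^{tA/\varepsilon}\Pi u_0$ be the initial layer.*

1. *For every $\varepsilon\in(0,1]$,*
$$
\Big\|\sup_{t\le T}|\langle u_\varepsilon(t),\mu\rangle-v(t)|\Big\|_p+\sup_{t\le T}\|u_\varepsilon(t)-v(t)-\ell_\varepsilon(t)\|_p\le c_{T,p}(1+|u_0|)\sqrt\varepsilon,\tag{4.2}
$$
$$
\Big\|\sup_{t\le T}|u_\varepsilon(t)-v(t)-\ell_\varepsilon(t)|\Big\|_p\le c_{T,p}(1+|u_0|)\sqrt{\varepsilon\log(e/\varepsilon)}.\tag{4.3}
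$$

2. *For $0<\delta<T$, put*
$$
X_\varepsilon=\frac{\sup_{t\in[\delta,T]}|u_\varepsilon(t)-v(t)|}{\sqrt{2\varepsilon\log(1/\varepsilon)}},\qquad X=\operatorname*{ess\,sup}_{t\in[\delta,T]}\Sigma(G(t,v(t))).
$$
*Then $(X-X_\varepsilon)_+\to0$ in $L^p(\Omega)$.*

3. *If Hypothesis 3 also holds, then $X_\varepsilon\to X$ in $L^p(\Omega)$.*

*Proof.* We may take $p\ge2$. From now on, write $Y_\varepsilon=Y_\varepsilon[G(\cdot,u_\varepsilon)]$ and $\bar u_\varepsilon=\langle u_\varepsilon,\mu\rangle$. Then

$$
u_\varepsilon=\bar u_\varepsilon+\ell_\varepsilon+\sqrt\varepsilon\,Y_\varepsilon+R_\varepsilon,\qquad R_\varepsilon(t)=\int_0^te^{(t-s)A/\varepsilon}\Pi F(s,u_\varepsilon(s))\,ds,\tag{4.4}
$$

and

$$
d\bar u_\varepsilon=\hat F(t,u_\varepsilon)\,dt+\langle\hat G(t,u_\varepsilon),dW\rangle_U,\qquad\bar u_\varepsilon(0)=v(0).\tag{4.5}
$$

By (2.3) and (3.8), $\|\sup_t|R_\varepsilon(t)|\|_p\le c\varepsilon(1+|u_0|)$. Together with (3.1) and $|\ell_\varepsilon(t)|\le ce^{-\gamma t/\varepsilon}|u_0|$, this gives

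$$\int_0^T\|\Pi u_\varepsilon(s)\|_p^2\,ds\le c\varepsilon(1+|u_0|)^2.$$

Let $y(t)=\|\sup_{s\le t}|\bar u_\varepsilon(s)-v(s)|\|_p^2$. Subtract (4.1) from (4.5), and use the BDG and Minkowski inequalities to get

$$
y(t)\le c\int_0^t\big(y(s)+\|\Pi u_\varepsilon(s)\|_p^2\big)\,ds.
$$

By Gronwall's lemma, $y(T)\le c\varepsilon(1+|u_0|)^2$. Part 1 follows from (4.4), (3.1) and (3.2).

Put $a_\varepsilon=\sqrt{2\log(1/\varepsilon)}$. The same estimates show that $X_\varepsilon-a_\varepsilon^{-1}\sup_{[\delta,T]}|Y_\varepsilon|\to0$ in $L^p$.

Fix a partition $\delta=t_0<\dots<t_n=T$. Let $\eta_i$ vanish outside $[t_i,t_{i+1})$. On that interval, set

$$
\eta_i(s)=G(s,v(t_i))\ \text{ for part 2},\qquad\eta_i(s)=G(t_i,v(t_i))\ \text{ for part 3}.
$$

Put $\eta=\sum_i\eta_i$ and $\Delta=\operatorname{ess\,sup}_{s\in[\delta,T]}|\eta(s)-G(s,v(s))|_E$. In both cases, $\|\Delta\|_p$ tends to zero with the mesh.

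For $t\ge\delta$, the part of $Y_\varepsilon(t)$ coming from $[0,\delta]$ has norm at most $|Y_\varepsilon(\delta)|$. On $[t_i,t_{i+1}]$, we have $|Y_\varepsilon[\eta]-Y_\varepsilon[\eta_i]|\le|Y_\varepsilon[\eta](t_i)|$. These finitely many bounds are $O(1)$ in $L^p$, by (3.1).

Apply (3.2) to $G(\cdot,u_\varepsilon)\mathbf 1_{[\delta,T]}-\eta$, and use (4.3). We obtain

$$
\limsup_{\varepsilon\to0}\Big\|X_\varepsilon-\max_ia_\varepsilon^{-1}\sup_{[t_i,t_{i+1}]}|Y_\varepsilon[\eta_i]|\Big\|_p\le c\|\Delta\|_p,
$$

with $c$ independent of the partition. We also have $|X-\max_i\operatorname{ess\,sup}_s\Sigma(\eta_i(s))|\le c\Delta$.

Conditionally on $\mathcal F_{t_i}$, the integrand $\eta_i$ is deterministic, so Lemma 4.2 below applies. Letting first $\varepsilon$ and then the mesh tend to zero proves parts 2 and 3 in probability. By (4.3), $X_\varepsilon$ is bounded in every $L^p$ for small $\varepsilon$. So the convergence holds in $L^p$. ∎

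It remains to treat the Gaussian case, by the classical argument for Gaussian maxima.

**Lemma 4.2.** *Let $\eta$ be a bounded deterministic integrand vanishing outside $[t',t'']$. Put $V_\varepsilon=a_\varepsilon^{-1}\sup_{[t',t'']}|Y_\varepsilon[\eta]|$.*

1. *If $x<\operatorname{ess\,sup}_t\Sigma(\eta(t))$, then $\mathbb P(V_\varepsilon\le x)\to0$.*
2. *If $\eta$ is constant on $(t',t'')$ and $x>\Sigma(\eta)$, then $\mathbb P(V_\varepsilon\ge x)\to0$.*

*Proof.* For part 1, fix $x'$ with $x<x'<\operatorname{ess\,sup}_t\Sigma(\eta(t))$. By separability, there are a unit vector $e$ and $R<\infty$ such that

$$
s(t):=\Big(\int_0^R|(\Lambda_r\eta(t))^*e|_U^2\,dr\Big)^{1/2}>x'
$$

on a subset of $[t',t'']$ of positive measure. Define $s_\varepsilon(t)$ in the same way, with $\eta(t-\varepsilon r)$ in place of $\eta(t)$.

Translations are continuous in $L^2(\mathbb R;U)$, and $\eta\mapsto(\Lambda_r\eta)^*e$ is bounded in the norm of $U$ for each $r>0$. Dominated convergence in $r$, with majorant $cK(r)$, gives $s_\varepsilon\to s$ in $L^2(t',t'')$.

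So for small $\varepsilon$, the set $\{s_\varepsilon>x'\}$ has measure bounded below. It therefore contains at least $c/\varepsilon$ points $t_k$ at mutual distance at least $R\varepsilon$. Apply (2.5) to $\xi_k=\langle Y_\varepsilon[\eta](t_k),e\rangle$, where $\xi_k''$ is the part of the integral over $[t_k-R\varepsilon,t_k]$. This proves part 1.

For part 2, rescale time. We obtain a centered Gaussian process $Y$ on $[0,(t''-t')/\varepsilon]$ with $\operatorname{Var}\langle Y(t),e\rangle\le\Sigma(\eta)^2$ for $|e|=1$. Contractivity, (3.1) and (3.2) give $\mathbb E\sup_{[k,k+1]}|Y|\le c$, uniformly in $k$. The Borell–TIS inequality [1, Theorem 2.1.1] then states that

$$
\mathbb P\Big(\sup_{[k,k+1]}|Y|>c+y\Big)\le\exp\Big(-\frac{y^2}{2\Sigma(\eta)^2}\Big),\qquad y>0.
$$

Take $y=xa_\varepsilon-c$ and sum over the $O(1/\varepsilon)$ values of $k$. ∎

**Remark 4.3.**

1. We have $\Sigma(h,\varphi)=0$ exactly when $\varphi Bz=0$ for every $z$ and $hQ\phi$ is constant in space for every $\phi$. Sufficiency is clear. Conversely, if $\Sigma=0$, then $[\Gamma_r(h,\varphi)](\phi,z)$ is a constant independent of $r$. By (2.1) and (2.2), this function times $\mu$ converges weakly to $m(hQ\phi\,dx+\varphi Bz\,dS)$ as $r\to0$, which proves the claim. In particular, a boundary forcing which is nonzero on a subset of $[\delta,T]$ of positive measure makes $X>0$.

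2. Let $D=(0,1)$, $\mathcal A=\partial_x^2$, $Q=I$, $f=\sigma=0$ and $g(u)=u$. The nonzero eigenvalues of $C_t$ are $v(t)^2/(2\pi^2k^2)$, $k\ge1$. The maximal error is asymptotic to $\pi^{-1}\sqrt{\varepsilon\log(1/\varepsilon)}\max_{[\delta,T]}|v|$.

3. Part 3 is false without Hypothesis 3. In the last example, let $Q$ instead be the projection onto constants. Normalize $h_1=c_1\cos\pi x$ and $h_2=c_2(\cos\pi x+\cos2\pi x)$, with $c_i>0$, by $\Sigma(h_i,0)=1$. The operator $C(h_2,0)$ is a $2\times2$ matrix with positive entries. So its top unit eigenvector $e$ can be taken with positive coordinates, and $c_2<c_1$. Hence, for suitable $r_0<R$,
$$s^2:=\int_0^{r_0}\langle e^{rA}h_2,e\rangle^2dr+\int_{r_0}^R\langle e^{rA}h_1,e\rangle^2dr>1.$$
Put $\varepsilon_n=\exp(-n^2)$, and take disjoint subintervals of $[\delta,T]$ of lengths $c2^{-n}$. On the $n$th one, let $g(t)$ alternate between $h_1$, for a time $(R-r_0)\varepsilon_n$, and $h_2$, for a time $r_0\varepsilon_n$. Let $g=h_1$ elsewhere. Then $X=1$. But (2.5), applied at the ends of the periods, gives $\mathbb P(X_{\varepsilon_n}\le s')\to0$ for every $s'<s$.

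## 5. Fluctuations for multiplicative noise

We now study $z_\varepsilon=(u_\varepsilon-v)/\sqrt\varepsilon$.

**Hypothesis 4.** For almost every $(\omega,t,x)$, the functions $f(t,x,\cdot)$ and $g(t,x,\cdot)$ are differentiable at $v(t)$.

This holds for differentiable coefficients. Under Hypothesis 3, it also holds for arbitrary Lipschitz coefficients if $\hat G(t,\xi)$ never vanishes. Indeed, let $\tau$ be the exit time of $v$ from a bounded interval. Krylov's estimate [13, Chapter 2] gives $\mathbb E\int_0^{T\wedge\tau}|\psi(t,v(t))|\,dt\le c\|\psi\|_{L^2([0,T]\times\mathbb R)}$. Apply it, for each $x$, to the indicator of the null set of nondifferentiability points.

Write $f'(t)$ and $g'(t)$ for the derivatives at $v(t)$. They are bounded random functions of $x$. Define $J(t):H_\mu\to U$ by $J(t)y=(Q[m\,g'(t)y],0)$, and put

$$
\vartheta(t)^2=\operatorname{Tr}\big[J(t)C_tJ(t)^*\big],\qquad\varrho^2=\int_0^\infty\big|\hat G(0,e^{rA}u_0)-\hat G(0,v(0))\big|_U^2\,dr.
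$$

On an extension of the probability space, take a standard normal variable $N$ and a Brownian motion $\tilde\beta$, with $N,\tilde\beta,W$ independent. Let $\zeta$ solve

$$
d\zeta=\langle f'(t),\mu\rangle\zeta\,dt+\zeta\,\langle J(t)1,dW\rangle_U+\vartheta(t)\,d\tilde\beta,\qquad\zeta(0)=\varrho N.\tag{5.1}
$$

Let $\mathcal G$ be the $\sigma$-field generated by $W$. Random elements $\xi_\varepsilon$ of a separable Hilbert space converge *stably* to $\xi$ if $\mathbb E[\Xi\Psi(\xi_\varepsilon)]\to\mathbb E[\Xi\Psi(\xi)]$ for all bounded $\mathcal G$-measurable $\Xi$ and bounded continuous $\Psi$. In that case, $\mathbb E\Psi(\omega,\xi_\varepsilon)\to\mathbb E\Psi(\omega,\xi)$ for every bounded $\Psi$ which is $\mathcal G$-measurable in $\omega$ and continuous in its second argument [10, Chapters 2 and 3].

**Theorem 5.1.** *Assume Hypotheses 1–4, and let $0<t_1<\dots<t_n\le T$. Then*

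$$
(z_\varepsilon(t_i))_{i\le n}\longrightarrow(\zeta(t_i)+I_i)_{i\le n}\quad\text{stably in }H_\mu^n.
$$

*Conditionally on $\mathcal G$, the fields $I_i$ have laws $\mathcal N(0,C_{t_i})$, and they are independent of one another and of $(N,\tilde\beta)$.*

For additive noise, $\zeta=0$, and the case $n=1$ recovers [3, Theorem 5.1]. In the example of Remark 4.3(2) with constant $u_0$, one finds $\zeta(t)=v(t)\tilde\beta(t)/\sqrt{12}$ in law. The variable $\varrho N$ is generated in the initial layer and persists after that layer has disappeared.

We first prove two lemmas. The first is a standard criterion going back to Rootzén [15].

**Lemma 5.2.** *Let $\phi_\varepsilon$ be $U$-valued and progressively measurable for the filtration of $W$. Suppose that, in probability,*

$$\int_0^T|\phi_\varepsilon|_U^2\,ds\to V,\qquad\int_0^t\langle\phi_\varepsilon,k\rangle_U\,ds\to0$$

*for every $t\le T$ and every bounded deterministic $k:[0,T]\to U$. Then $M_\varepsilon=\int_0^T\langle\phi_\varepsilon,dW\rangle_U$ satisfies $\mathbb E[\Xi e^{iM_\varepsilon}]\to\mathbb E[\Xi e^{-V/2}]$ for every bounded $\mathcal G$-measurable $\Xi$.*

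*Proof.* By Cauchy–Schwarz, the second convergence is uniform in $t$. We may therefore stop $\phi_\varepsilon$ when $\int|\phi_\varepsilon|_U^2$ reaches $R$, replace $V$ by $V\wedge R$, and let $R\to\infty$ at the end.

Put $\Xi_k=\exp(i\int\langle k,dW\rangle_U+\frac12\int|k|_U^2)$. The corresponding exponential for $k+\phi_\varepsilon$ has mean one. Hence $\mathbb E[\Xi_ke^{iM_\varepsilon+V/2}]\to1=\mathbb E\,\Xi_k$. The $\Xi_k$ span a dense subspace of $L^2(\mathcal G)$, so $e^{iM_\varepsilon+V/2}\to1$ weakly in that space. Test against $\Xi e^{-V/2}$. ∎

**Lemma 5.3.** *Under Hypotheses 1–3, $(Y_\varepsilon(t_i))_i\to(I_i)_i$ stably. Moreover,*

$$
\int_0^T\Psi(s,Y_\varepsilon(s))\,ds\longrightarrow\int_0^T\!\!\int\Psi(s,y)\,\mathcal N(0,C_s)(dy)\,ds\quad\text{in }L^2(\Omega)\tag{5.2}
$$

*for every jointly measurable, $\mathcal G$-measurable random function $\Psi$ which is continuous in $y$ and satisfies $|\Psi(s,y)|\le\Xi(1+|y|^2)$, where $\Xi$ has all moments.*

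*Proof.* For $t>0$, write $Y_\varepsilon(t)=\int_0^T\Theta_\varepsilon^t\,dW$, where

$$\Theta_\varepsilon^t(s)=\varepsilon^{-1/2}\Lambda_{(t-s)/\varepsilon}G(s,u_\varepsilon(s))\,\mathbf 1_{\{s<t\}}.$$

By (4.2) and Hypothesis 3, $|G(t-\varepsilon r,u_\varepsilon(t-\varepsilon r))-G(t,v(t))|_E\to0$ in $L^2(\Omega)$ for each $r$. Substitute $s=t-\varepsilon r$ and use the integrability of $K$. This gives

$$
\int_0^T\Theta_\varepsilon^t(\Theta_\varepsilon^t)^*\,ds\to C_t,\qquad\mathbb E\int_0^{t-\sqrt\varepsilon}\|\Theta_\varepsilon^t\|_{\rm HS}^2\,ds\to0,\tag{5.3}
$$

where the first convergence is in mean trace norm.

The second limit shows that integrands with different $t$ are asymptotically orthogonal. It also shows that $\int_0^T\|\Theta_\varepsilon^t\|_{\rm HS}\,ds\to0$ in probability. Lemma 5.2 therefore applies to $\sum_i(\Theta_\varepsilon^{t_i})^*y_i$, with $V=\sum_i\langle C_{t_i}y_i,y_i\rangle$.

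For every orthogonal projection $P$, (5.3) gives $\mathbb E|PY_\varepsilon(t)|^2\to\mathbb E\operatorname{Tr}(PC_t)$. Taking projections onto the tails of a basis proves tightness along any sequence $\varepsilon\to0$. Stable convergence follows.

For (5.2), subtract the Gaussian mean from $\Psi$. For $s\ne s'$, stable convergence at two times, conditional independence and the moment bound (3.1) give

$$\mathbb E\big[\Psi(s,Y_\varepsilon(s))\Psi(s',Y_\varepsilon(s'))\big]\to0.$$

These expectations are uniformly bounded, so we can integrate in $(s,s')$. ∎

### 5.1. Proof of Theorem 5.1

Put $\zeta_\varepsilon=(\bar u_\varepsilon-v)/\sqrt\varepsilon$. By (4.4), $z_\varepsilon(s)-\zeta_\varepsilon(s)-Y_\varepsilon(s)\to0$ in $L^2(\Omega;H_\mu)$ for every $s>0$. By (4.2) and Lemma 5.3, $z_\varepsilon(s)$ is tight along any sequence $\varepsilon\to0$.

*Step 1: linearization.* For almost every $(\omega,s)$, dominated convergence gives

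$$
\varepsilon^{-1/2}\big(\hat G(s,v(s)+\sqrt\varepsilon\,y)-\hat G(s,v(s))\big)\to J(s)y,\qquad y\in H_\mu.
$$

These maps have a common Lipschitz constant, so the convergence is uniform on compact sets. By tightness, the difference of the two sides tends to zero in probability at $y=z_\varepsilon(s)$.

We separate the initial layer by setting

$$
\psi_\varepsilon^0(s)=\varepsilon^{-1/2}\big(\hat G(s,v(s)+\ell_\varepsilon(s))-\hat G(s,v(s))\big).
$$

Then

$$|\psi_\varepsilon^0(s)|_U\le c\varepsilon^{-1/2}e^{-\gamma s/\varepsilon}|u_0|.\tag{5.4}$$

It follows that the remainder

$$
\varepsilon^{-1/2}\big(\hat G(s,u_\varepsilon)-\hat G(s,v+\ell_\varepsilon)\big)-J(s)(\zeta_\varepsilon+Y_\varepsilon)
$$

tends to zero in probability for almost every $s$. By (4.2) and (3.1), it is bounded in $L^4(\Omega)$, uniformly in $s$ and $\varepsilon$. So it tends to zero in $L^2(\Omega\times[0,T])$.

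The same argument applies to $\hat F$. There the layer term has time integral $O(\sqrt\varepsilon)$, and $\int_0^t\langle f'(s)Y_\varepsilon(s),\mu\rangle\,ds\to0$ by (5.2). With $\psi_\varepsilon=\psi_\varepsilon^0+JY_\varepsilon$, we obtain

$$
\zeta_\varepsilon(t)=\int_0^t\langle f',\mu\rangle\zeta_\varepsilon\,ds+\int_0^t\langle\zeta_\varepsilon J1+\psi_\varepsilon,dW\rangle_U+r_\varepsilon(t).
$$

Here $\|r_\varepsilon(t)\|_2$ is uniformly bounded and tends to zero for each $t$.

*Step 2: solution of the linear equation.* Let

$$
\mathcal E(t)=\exp\Big(\int_0^t\big(\langle f',\mu\rangle-\tfrac12|J1|_U^2\big)\,ds+\int_0^t\langle J1,dW\rangle_U\Big).
$$

The suprema of $\mathcal E$ and $\mathcal E^{-1}$ on $[0,T]$ have all moments. By Gronwall's lemma, dropping $r_\varepsilon$ changes the solution at time $t$ by $o(1)$ in $L^2(\Omega)$. Variation of constants then gives

$$
\zeta_\varepsilon(t)=\mathcal E(t)\Big(\int_0^t\mathcal E^{-1}\langle\psi_\varepsilon,dW\rangle_U-\int_0^t\mathcal E^{-1}\langle\psi_\varepsilon,J1\rangle_U\,ds\Big)+o(1).\tag{5.5}
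$$

The Lebesgue integral tends to zero in probability, by (5.4) and by (5.2) with $\Psi$ linear in $y$.

*Step 3: the joint limit.* Fix $c_i\in\mathbb R$ and $y_i\in H_\mu$. Put $\chi=\sum_ic_i\mathbf 1_{[0,t_i]}$ and

$$
\phi_\varepsilon=\chi\mathcal E^{-1}\psi_\varepsilon^0+\chi\mathcal E^{-1}JY_\varepsilon+\sum_i(\Theta_\varepsilon^{t_i})^*y_i.
$$

The squared $L^2(0,T;U)$-norms of these three terms converge in probability to

$$
\chi(0)^2\varrho^2,\qquad\int_0^T\chi^2\mathcal E^{-2}\vartheta^2\,ds,\qquad\sum_i\langle C_{t_i}y_i,y_i\rangle.
$$

The first limit follows from the substitution $s=\varepsilon r$, (5.4) and Hypothesis 3. The second follows from (5.2), and the third from (5.3).

Up to errors vanishing in probability in this norm, the first term is supported in $[0,\sqrt\varepsilon]$, and the third in $\bigcup_i[t_i-\sqrt\varepsilon,t_i]$. By (3.1), the norm of the second term on these sets tends to zero. So all cross terms vanish. Moreover, $\int_0^t\langle\phi_\varepsilon,k\rangle_U\,ds\to0$ for bounded deterministic $k$, by (5.2)–(5.4).

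Lemma 5.2 and tightness now give the stable convergence

$$
\Big(\int_0^{t_i}\mathcal E^{-1}\langle\psi_\varepsilon,dW\rangle_U,\ Y_\varepsilon(t_i)\Big)_{i\le n}\longrightarrow\Big(\varrho N+\int_0^{t_i}\mathcal E^{-1}\vartheta\,d\tilde\beta,\ I_i\Big)_{i\le n}.
$$

The solution of (5.1) is $\zeta(t)=\mathcal E(t)\big(\varrho N+\int_0^t\mathcal E^{-1}\vartheta\,d\tilde\beta\big)$. Since $\mathcal E$ is $\mathcal G$-measurable, (5.5) completes the proof. ∎
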